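\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\tv}[1]{\langle #1 \rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{rem}{\medskip\noindent {\bf Remark.}}{\medskip}
\begin{document}
\title{Relations between noncommutative Teichm\"uller vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}\noindent
The Teichm\"uller vector of a ring element $f$ is the sequence $(f, f^p, f^{p^2}, \ldots)$. Pisolkar and Samanta conjectured that for odd $p$ the Teichm\"uller vectors of nonzero noncommutative integer polynomials, taken up to sign, are linearly independent. We show that this is false for six polynomials and true for at most five. We also describe all linear relations between such vectors. They turn out not to depend on $p$.
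\end{abstract}
\maketitle

\section{Introduction}
Witt vectors have been extended to noncommutative rings in more than one way. One construction is due to Hesselholt \cite{H}. Another one, due to Cuntz and Deninger \cite{CD}, starts from ghost components. For a prime $p$ and a ring $A$ one considers the Teichm\"uller vectors and the Verschiebung
\[
\tv{f} = (f, f^p, f^{p^2}, \ldots) \in A^{\N} \; , \qquad V (a_0, a_1, \ldots) = p \, (0, a_0, a_1, \ldots) \; ,
\]
and uses them to generate a subgroup $X(A)$ of $A^{\N}$. In order to map out of $X(A)$ one has to know the relations between the generators. For a commutative polynomial ring over $\Z$ and odd $p$, Pisolkar and Samanta showed that the only relations between Teichm\"uller vectors are $\tv{0} = 0$ and $\tv{-f} = - \tv{f}$, see \cite{PS1}, Lemma 4.2. This is a main step in their characterization of the classical Witt functor by a universal property.

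In \cite{PS2} they carry this approach over to associative rings. Theorems 1.5 and 1.7 of that paper are conditional on the following statement, which is Conjecture 1.9 there. {\it Let $p \neq 2$ and let $f_1, \ldots, f_r$ be nonzero elements of a free associative ring with $f_i \neq \pm f_j$ for $i \neq j$. Then $\tv{f_1}, \ldots, \tv{f_r}$ are linearly independent over $\Z$.}

We show that the conjecture holds for $r \le 5$ and fails for $r = 6$, for every $p$. The counterexample comes from Lagrange interpolation. The same construction gives arbitrarily large families of $r$ polynomials whose Teichm\"uller vectors span a group of rank $O(\log^2 r)$. Most of the work goes into the positive results, namely a description of all relations and the bound six. For these we use a theorem of Bergman \cite{B} to conjugate each polynomial to a Laurent series in a single word. The resulting criterion is of the same kind as the one in Lam's theory of Vandermonde matrices over skew fields \cite{L1}, which concerns consecutive exponents. Here any infinite set of exponents is allowed. At the end we check that the new relations are not consequences of the usual identities between $V$ and $\tv{\;}$.

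Rings are associative with $1$, and $p$ is an arbitrary prime unless stated otherwise. For ordered groups and Malcev--Neumann series we refer to \cite{L2}, \S\,6 and \S\,14.

\section{Construction and structure of the relations}
Let $A = \Z \{ S \}$ be the free associative ring on a set $S$ and let $\Gamma$ be the free group on $S$. Fix a total order on $\Gamma$ which is invariant under left and right multiplication. By comparing degrees first we may assume that a word of larger degree is larger. Let $D$ be the Malcev--Neumann skew field of formal series $\sum c_{\gamma} \gamma$ with $c_{\gamma} \in \Q$ for which every non-empty subset of the support has a largest element. It contains $A$.

For $0 \neq a \in D$ let $|a| \in \Gamma$ be the largest element of the support and let $\lt (a) = c_{|a|} |a|$ be the leading term. We put $|0| = 0$ and regard this as smaller than all elements of $\Gamma$. Then $|ab| = |a| |b|$ and $|a + b| \le \max (|a|, |b|)$, with equality if $|a| \neq |b|$. Call $a$ {\it positive} if its leading coefficient is positive. This makes $D$ an ordered skew field. Since $\tv{-f} = - \tv{f}$ for odd $p$, the conjecture says that distinct positive polynomials have linearly independent Teichm\"uller vectors.

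\begin{theorem}
\label{t1}
a) Let $x \neq y$ be elements of $S$. The six positive polynomials
\begin{align*}
f_1 & = (x-1) \, y \, (x^2 + x) \; , & f_2 & = (x+1) \, y \, (x^2 - x) \; , & f_3 & = x \, y \, (x^2 - 1) \; , \\
f_4 & = (x^2 + x) \, y \, (x-1) \; , & f_5 & = (x^2 - x) \, y \, (x+1) \; , & f_6 & = (x^2 - 1) \, y \, x
\end{align*}
satisfy
\[
\tv{f_1} + \tv{f_2} - 2 \tv{f_3} + \tv{f_4} + \tv{f_5} - 2 \tv{f_6} = 0 \; .
\]
b) The Teichm\"uller vectors of at most five distinct positive elements of $A$ are linearly independent.
\end{theorem}

Part a) can be checked at once. Fix $P \in \Z [x]$ and for $N \ge 1$ define an additive map
\[
\psi_N : \Z [s,t] \longrightarrow A \; , \qquad s^i t^j \longmapsto x^i \, (y P(x))^{N-1} y \, x^j \; ,
\]
where $s$ and $t$ commute. For every factorization $P = QR$ we have
\begin{equation}
\label{eq:1}
(Q(x) \, y \, R(x))^N = \psi_N (Q(s) R(t)) \; .
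\end{equation}
The six polynomials are of this form with $P = x^3 - x$. Now
\[
(s-1)(t^2 + t) + (s+1)(t^2 - t) - 2 s (t^2 - 1) = 2 (s-t) \; .
\]
Add to this the identity obtained by exchanging $s$ and $t$, and apply $\psi_N$. The result is
\[
f_1^N + f_2^N - 2 f_3^N + f_4^N + f_5^N - 2 f_6^N = 0 \quad \text{for all} \; N \ge 1 \; .
\]
This proves a).

For b) we first determine all relations. Call $w \in \Gamma$ a {\it root} if $w > 1$ and $w$ is not a proper power. We use the following standard facts on free groups. Every $\gamma > 1$ is a positive power of a unique root $w$, and the centralizer of $\gamma$ is $w^{\Z}$. Two elements which do not commute are free generators of the subgroup they generate. For a root $w$ the series with support in $w^{\Z}$ form a commutative subfield $K_w = \Q ((w^{-1}))$ of $D$. For $g \in K_w$ with $|g| = w^d$ we write $\deg g = d$.

Part a) of the next lemma is Bergman's theorem \cite{B}. We include a proof for convenience.

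\begin{lemma}
\label{t2}
Let $w$ be a root. \\
a) If $f \in D$ and $|f|$ is a positive power of $w$, then $u^{-1} f u \in K_w$ for some $u \in D$ with $\lt (u) = 1$. \\
b) Every finite dimensional right $K_w$-subspace of $D$ has a basis $(e_{\alpha})$ for which the cosets $|e_{\alpha}| w^{\Z}$ are distinct. The same holds for left subspaces and the cosets $w^{\Z} |e_{\alpha}|$. \\
c) Let $w'$ be a root which is either equal to $w$ or not conjugate to $w$. Assume that for given $m, n, m', n' \in \Gamma$ the equation $m w^j n = m' w'^{j'} n'$ has more than one solution $(j, j') \in \Z^2$. Then $w' = w$, $m' \in m w^{\Z}$ and $n' \in w^{\Z} n$.
\end{lemma}

A basis as in b) will be called {\it reduced}.

\begin{proof}
a) Write $f = t + h$ with $t = \lt (f)$. Let $D'$ be the space of series whose support does not meet $w^{\Z}$. For $\xi = (a, \eta) \in D' \times K_w$ put
\[
L \xi = ta - at - \eta \quad \text{and} \quad \| \xi \| = \max (|ta|, |at|, |\eta|) \; .
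\]
If $a \neq 0$ then $|ta|$ and $|at|$ are distinct and lie outside $w^{\Z}$. Hence $|L \xi| = \| \xi \|$. On the group $B = \{ \xi : \| \xi \| < |t| \}$ consider the map
\[
\Phi (\xi) = f (1 + a) - (1 + a)(t + \eta) = h + L \xi + ha - a \eta \; .
\]
We have to find a zero of $\Phi$. For $\xi \in B$ we have $|a| < 1$ and $|\eta| < |t|$. Together with $|h| < |t|$ this gives $|\Phi (\xi)| < |t|$ and
\begin{equation}
\label{eq:2}
|\Phi (\xi) - \Phi (\xi') - L (\xi - \xi')| < \| \xi - \xi' \| \quad \text{for} \; \xi \neq \xi' \; \text{in} \; B \; .
\end{equation}

Any chain of balls $\{ z : |z - z_i| \le \gamma_i \}$ in $D$ has a common point. To obtain one, take the coefficients of $z_i$ at all $\gamma > \gamma_i$, for every $i$, and the coefficient zero elsewhere. The map $\mu (\gamma) = \max (|t| \gamma, \gamma |t|)$ is an increasing bijection of $\Gamma \setminus w^{\Z}$. Replacing each $\gamma$ in the support of $a$ by $\mu (\gamma)$ and adding $\eta$ therefore defines an additive isometry of $D' \times K_w$ onto $D$. So chains of balls in $D' \times K_w$ have common points as well.

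Suppose that $\Phi$ has no zero. For $\xi \in B$ let $B_{\xi} \subset B$ be the ball with center $\xi$ and radius $|\Phi (\xi)|$. By \eqref{eq:2} we have $B_{\xi'} \subset B_{\xi}$ for all $\xi' \in B_{\xi}$. Thus Zorn's lemma gives a minimal ball $B_{\xi}$. Put $\delta = |\Phi (\xi)|$. There is a $\zeta$ with $\lt (L \zeta) = - \lt (\Phi (\xi))$, namely a rational multiple of $(0, \delta)$ if $\delta \in w^{\Z}$ and of $(\mu^{-1} (\delta), 0)$ otherwise. Then $\xi + \zeta \in B_{\xi}$, and \eqref{eq:2} shows that $|\Phi (\xi + \zeta)| < \delta = \| \zeta \|$. Hence $B_{\xi + \zeta}$ does not contain $\xi$, which contradicts minimality.

b) The projection of $D$ onto the series with support in a coset $\gamma w^{\Z}$ is right $K_w$-linear with image $\gamma K_w$. Assume that $e_1, \ldots, e_k$ have been chosen, and let $\pi$ be the sum of the projections belonging to their $k$ cosets. For a nonzero $K_w$-linear combination $a$ of the $e_{\alpha}$ the element $|a|$ lies in one of these cosets. Hence $\pi$ is injective on the span of the $e_{\alpha}$, and by dimension it maps the span onto $\pi (D)$. A vector outside the span can therefore be changed by an element of the span into a nonzero vector $e_{k+1}$ with $\pi (e_{k+1}) = 0$. Its coset is new. The argument for left subspaces is symmetric.

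c) Two distinct solutions $(j, j')$ and $(k, k')$ give
\[
m w^{j-k} m^{-1} = m' w'^{j'-k'} m'^{-1} \neq 1 \; .
\]
The roots $m w m^{-1}$ and $m' w' m'^{-1}$ both generate the centralizer of this element, so they are equal. Hence $w' = w$ and $m^{-1} m' \in w^{\Z}$. The equation then shows that $n' \in w^{\Z} n$.
\end{proof}

Choose one root in every conjugacy class of roots. If $f \in A$ is positive and not constant then $|f| > 1$. By lemma \ref{t2} a) and a further conjugation by an element of $\Gamma$ we can write
\begin{equation}
\label{eq:3}
f = u g u^{-1} \quad \text{with} \; u \in D^{\times} \; \text{and} \; g \in K_w \; ,
\end{equation}
where $w$ is one of the chosen roots and $g$ is positive of degree at least one. We call $g$ the {\it normal form} of $f$.

The normal form is unique, and $u$ is unique up to right multiplication by $K_w^{\times}$. Indeed, assume that $v g = g' v$ for normal forms $g \in K_w$, $g' \in K_{w'}$ and some $v \neq 0$. Taking leading terms gives $w' = w$ and $|v| \in w^{\Z}$. The part $v_0 \neq 0$ of $v$ with support in $w^{\Z}$ satisfies $v_0 g = g' v_0$, so that $g = g'$. Applying the first step to $v - v_0$ shows that $v = v_0$.

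\begin{theorem}
\label{t3}
Let $f_1, \ldots, f_r \in A$ be distinct and positive, and let $n_1, \ldots, n_r \in \Z$. Write the non-constant $f_i$ as $u_i g_i u_i^{-1}$ according to \eqref{eq:3}. The following conditions are equivalent. \\
1) $\sum n_i \tv{f_i} = 0$. \\
2) $\sum n_i f_i^N = 0$ for infinitely many $N \ge 1$. \\
3) $\sum n_i f_i^N = 0$ for all $N \ge 1$. \\
4) We have $n_i = 0$ whenever $f_i$ is constant, and for every normal form $g \in K_w$
\[
\sum_{g_i = g} n_i \, u_i \otimes u_i^{-1} = 0 \quad \text{in} \; D \otimes_{K_w} D \; .
\]
\end{theorem}

\begin{proof}
The implications 3) $\Rightarrow$ 1) $\Rightarrow$ 2) are clear. Since $K_w$ is commutative, the map $a \otimes b \mapsto a g^N b$ is well defined, and so 4) implies 3). It remains to deduce 4) from 2).

We begin with a statement on a single field $K_w$. Consider a finite sum
\[
H(N) = \sum_g \lambda_g g^N
\]
over distinct positive $g \in K_w$ of degree at least one, where the $\lambda_g \in K_w$ are not all zero. We claim that $H(N) \neq 0$ for large $N$ and that $\deg H(N) \to \infty$. Omit the terms with $\lambda_g = 0$. Let $d$ be the largest degree of a remaining $g$, and let $H_0 (N)$ be the sum over the $g$ of degree $d$. Write these as $g = c w^d (1 + \varepsilon)$ with $c > 0$ and $|\varepsilon| < 1$. By the binomial theorem, the coefficient of $w^{Nd + k}$ in $H_0 (N)$ has the form $\sum_c Q_{k,c} (N) c^N$ with polynomials $Q_{k,c}$ and finitely many positive rational $c$. By Vandermonde's determinant $H_0$ does not vanish identically. Hence for some $k$ the $Q_{k,c}$ are not all zero, and the corresponding coefficient is nonzero for all large $N$. The terms of $H(N) - H_0 (N)$ have degree at most $N (d-1) + O(1)$. This proves the claim.

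For each root $w$ that occurs, choose a reduced basis $(e_{w,\alpha})$ of the right $K_w$-span of the $u_i$ with $g_i \in K_w$. Likewise choose a reduced basis $(e'_{w,\beta})$ of the left span of their inverses. Write the tensor in 4) as $\sum_{\alpha, \beta} e_{w,\alpha} \lambda_{g,\alpha,\beta} \otimes e'_{w,\beta}$. Then
\begin{equation}
\label{eq:4}
\sum_i n_i f_i^N = c(N) + \sum_{w, \alpha, \beta} e_{w,\alpha} \, H_{w,\alpha,\beta} (N) \, e'_{w,\beta} \; ,
\end{equation}
where $H_{w,\alpha,\beta} (N) = \sum_{g \in K_w} \lambda_{g,\alpha,\beta} \, g^N$ and where $c(N) \in \Z$ comes from the constant $f_i$.

Suppose that some $\lambda_{g,\alpha,\beta}$ is nonzero. For large $N$, each term of the last sum in \eqref{eq:4} whose coefficients are not all zero has a leading word $|e_{w,\alpha}| \, w^j \, |e'_{w,\beta}|$, and $j \to \infty$ by the claim. By lemma \ref{t2} c), two such words with different indices $(w, \alpha, \beta)$ agree for at most one pair of exponents. So for large $N$ these words are distinct from each other and from $1$. Hence \eqref{eq:4} is nonzero for all large $N$, contrary to 2). Thus all the tensors vanish, and $c(N) = 0$ for infinitely many $N$. As the constant $f_i$ are distinct positive integers, their coefficients $n_i$ vanish too.
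\end{proof}

Short relations are excluded by the following fact.

\begin{lemma}
\label{t4}
Let $K = K_w$. If $u_1, \ldots, u_r \in D^{\times}$ span distinct lines in a two-dimensional right $K$-subspace of $D$, then $u_1^{-1}, \ldots, u_r^{-1}$ are left linearly independent over $K$. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
The second assertion is the first one for the opposite group of $\Gamma$. For the first, let $e_1, e_2$ be a reduced basis of the subspace. Multiplying all $u_i$ on the left by $e_1^{-1}$, we may assume that the basis is $1, q$ with $|q| \notin w^{\Z}$. We may also multiply each $u_i$ on the right by an element of $K^{\times}$. Since $|\alpha| \neq |q \alpha'|$ for $\alpha, \alpha' \in K^{\times}$, we can thus divide the indices into two sets $I$ and $J$ such that
\[
u_i = 1 + q \alpha_i \; , \; |q \alpha_i| < 1 \quad (i \in I) \; , \qquad u_i = q + \alpha_i \; , \; |q^{-1} \alpha_i| < 1 \quad (i \in J) \; .
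\]
Within each of the two sets the $\alpha_i \in K$ are distinct.

Assume that $\sum c_i u_i^{-1} = 0$ with $c_i \in K$. Expanding the inverses into geometric series gives $\sum_{n \ge 0} (-1)^n (T_n + T'_n) = 0$, where
\[
T_n = \sum_{i \in I} c_i (q \alpha_i)^n \quad \text{and} \quad T'_n = \sum_{i \in J} c_i (q^{-1} \alpha_i)^n q^{-1} \; .
\]
These elements form a summable family in $D$. In particular the union of their supports has a largest element unless it is empty.

Let $b_1, \ldots, b_k$ be a basis of the $\Q$-span of all $c_i$ and $\alpha_i$ for which the $|b_j|$ are distinct. Since $w$ and $|q|$ are free generators of a subgroup of $\Gamma$, the products
\begin{equation}
\label{eq:5}
b_{j_0} \, q \, b_{j_1} \cdots q \, b_{j_n} \quad \text{and} \quad b_{j_0} \, q^{-1} b_{j_1} \cdots q^{-1} b_{j_n} \, q^{-1} \qquad (n \ge 0)
\end{equation}
have pairwise distinct leading words. The $T_n$ and $T'_n$ are $\Q$-linear combinations of disjoint sets of these products. So the nonzero ones among them have distinct leading words, and the largest of these could not cancel. It follows that $T_n = T'_n = 0$ for all $n$.

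As the products \eqref{eq:5} are linearly independent, we obtain
\[
\sum_{i \in I} c_i \otimes \alpha_i^{\otimes n} = 0 \quad \text{for} \; n \ge 0 \; ,
\]
with tensor products taken over $\Q$. Choose a $\Q$-linear form $\ell$ on $K$ which takes distinct values on the $\alpha_i$ for $i \in I$. Then $\sum_{i \in I} c_i \, \ell (\alpha_i)^n = 0$ for all $n \ge 0$, and hence $c_i = 0$ for $i \in I$. The same argument applies to $J$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1} b)]
Consider a relation $\sum_{i=1}^r n_i \tv{f_i} = 0$ with $1 \le r \le 5$ and all $n_i \neq 0$. By theorem \ref{t3} no $f_i$ is constant. After passing to a part of the relation we may assume that all $f_i$ have the same normal form $g \in K = K_w$ and that
\begin{equation}
\label{eq:6}
\sum_{i=1}^r n_i \, u_i \otimes u_i^{-1} = 0 \quad \text{in} \; D \otimes_K D \; .
\end{equation}
In particular $r \ge 2$. Each of the lines $u_i K$ and $K u_i^{-1}$ determines $f_i$. So the $u_i K$ are distinct, and so are the $K u_i^{-1}$. Let $a \ge 2$ and $b \ge 2$ be the dimensions of $\sum u_i K$ and $\sum K u_i^{-1}$. In terms of bases, \eqref{eq:6} reads
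\[
M \, \mathrm{diag} (n_1, \ldots, n_r) \, M' = 0
\]
with matrices $M$ and $M'$ over $K$ of ranks $a$ and $b$. Hence $a + b \le r \le 5$, and one of $a, b$ equals $2$. By lemma \ref{t4} the other one equals $r$. This contradicts $a + b \le r$.
\end{proof}

Condition 4) of theorem \ref{t3} involves infinite series. Nevertheless the relations between given polynomials can be found by a finite computation.

\begin{cor}
\label{t5}
Let $f_1, \ldots, f_r \in A$ be distinct and positive. Then $\sum n_i \tv{f_i} = 0$ if and only if $\sum n_i f_i^N = 0$ for $N = 1, \ldots, r$. In particular the relations do not depend on $p$.
\end{cor}

\begin{proof}
By theorem \ref{t3} it suffices to show that the equations for $N \le r$ imply those for all $N$. Put $v_N = (f_1^N, \ldots, f_r^N) \in D^r$. For some $k \le r$ we have $v_{k+1} = \sum_{N=1}^k a_N v_N$ with $a_N \in D$. Multiplying the $i$-th entries on the right by $f_i^j$ gives $v_{k+1+j} = \sum_{N=1}^k a_N v_{N+j}$ for $j \ge 0$. The sequence $\sum n_i f_i^N$ satisfies the same recursion, so it vanishes if its first $r$ terms do.
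\end{proof}

For large families the conjecture can fail by a wide margin.

\begin{proposition}
\label{t6}
If $S$ has at least two elements, then for every $m \ge 1$ there are $2^m$ distinct positive polynomials of degree $m+1$ whose Teichm\"uller vectors span a group of rank $1 + m(m+1)/2$.
\end{proposition}

\begin{proof}
For $J \subset \{ 1, \ldots, m \}$ with complement $J'$ put $P_J (x) = \prod_{j \in J} (x - j)$ and $f_J = P_J (x) \, y \, P_{J'} (x)$. Since $\psi_1$ is injective, \eqref{eq:1} shows that the $\tv{f_J}$ satisfy the same relations as the polynomials $P_J (s) P_{J'} (t)$. Put $h = t - s$. The pairs $s - j, t - j$ and $s - j, h$ span the same space. Hence the $P_J (s) P_{J'} (t)$ have the same span as the $h^{m - |J|} P_J (s)$. For $k < m$ the $P_J$ with $|J| = k$ span all rational polynomials of degree at most $k$, by Lagrange interpolation at $k+1$ points. For $k = m$ there is just one $P_J$. So the rank is $1 + \sum_{k=0}^{m-1} (k+1)$.
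\end{proof}

In $X(A)$ we have $V \tv{a^p} - p \tv{a} = (-pa, 0, 0, \ldots)$, which is additive in $a$. One might hope to derive the relation of theorem \ref{t1} from this identity by dividing by integers and passing to limits. This is not possible.

\begin{proposition}
\label{t7}
Let $p$ be odd. There are a torsion free abelian group $U$, an endomorphism $V$ of $U$ and a map $[ \; ] : A \to U$ with the following properties. \\
1) $U$ is separated and complete for the filtration by the $V^n U$. \\
2) We have $[0] = 0$ and $[-a] = -[a]$, and the map $a \mapsto V [a^p] - p [a]$ is additive. \\
3) The elements $[f]$ for positive $f$ are linearly independent. \\
In particular, if $S$ has at least two elements, no additive map $X(A) \to U$ sends $\tv{a}$ to $[a]$ for all $a$.
\end{proposition}

\begin{proof}
Let $M$ be the free abelian group on symbols $[f]$ for positive $f \in A$, and put $[0] = 0$ and $[-f] = -[f]$. Let $I$ be the kernel of the map $M \to A$ sending $[a]$ to $a$. Distinct positive elements of an ordered ring have distinct $p$-th powers. Hence the endomorphism $\varphi [a] = [a^p]$ of $M$ is injective modulo every integer. Extend $\varphi$ coefficientwise to formal power series in $V$ and put
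\[
\theta = V \varphi - p \; , \qquad U = M [[V]] \, / \, \theta (I [[V]]) \; .
\]
Property 2) holds because $[a+b] - [a] - [b] \in I$. The map $\theta$ preserves the $V$-adic order. So $\theta (I [[V]])$ is closed, which gives 1).

Let $l$ be a prime and assume that $l z = \theta \iota$ with $z \in M [[V]]$ and $\iota \in I [[V]]$. The map $\theta$ is injective modulo $l$, both for $l \neq p$ and for $l = p$. Hence $\iota = l \iota'$, and $\iota' \in I [[V]]$ because $A$ is torsion free. Thus $z = \theta \iota'$, and $U$ is torsion free.

Finally, assume that $\theta (\sum \iota_n V^n)$ lies in $M$. Then $\varphi \iota_n = p \iota_{n+1}$ for all $n$, so that $\varphi^n \iota_0 = p^n \iota_n$. Hence $\iota_0$ is divisible by all powers of $p$, and all $\iota_n$ vanish. So $M$ injects into $U$, which is 3). The last assertion follows from theorem \ref{t1} a).
\end{proof}

\begin{rem}
Functoriality does not force the relation either. For any ring $R$ let $F(R)$ be the group of maps from $\mathrm{Hom} (R, A)$ to $U$, with $V$ acting on the values and with $[r] (h) = [h(r)]$. Then $F$ is a functor whose values are torsion free and satisfy 1) and 2). Evaluation at the identity of $A$ shows that 3) holds in $F(A)$.
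\end{rem}

\end{document}
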